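\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Complete rational curves in $\cA_g$]{Complete rational curves in moduli spaces of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a very general point of the coarse moduli space $\cA_g$ lies
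on a complete rational curve if and only if $g=2$. For $g\geq 4$ every
complete subvariety through a very general point of $\cA_g$, or of the
closed Torelli locus, is of general type. The same holds in $\cM_g$ for
$g\geq 3$. On the other hand, complete rational curves cover a divisor of
the hyperelliptic locus in every genus.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cA_g$ and $\cM_g$, $g\geq 2$, be the coarse moduli spaces of complex
principally polarized abelian varieties and of smooth curves, and let
$\cJ_g$ be the closure of the image of $\cM_g$ in $\cA_g$. A complete curve
in $\cA_g$ comes from a one-parameter family of abelian varieties with
potentially good reduction everywhere. The moduli stacks are hyperbolic,
but the coarse spaces are not: Oort \cite{oort} found complete rational
curves in $\cM_g$ for infinitely many $g$.

Grushevsky and Ritzenthaler \cite{gr} constructed a complete curve of
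geometric genus $19$ through a general point of $\cM_3$, and a complete
rational curve in $\cA_g$ for each $g$. They note that no lower bounds seem
to be known for the genera of complete curves in the coarse space $\cM_g$,
and they raise the question of the least genus of a complete curve through
a general point of $\cA_g$.

For large $g$, lower bounds at a very general point follow from birational
geometry and do not depend on completeness. Indeed $\cA_g$ is of general
type for $g\geq 7$ \cite{tai}, \cite{freitag}, \cite{mumford}, and $\cA_6$
is not uniruled \cite{dss}. For $\cM_g$ see \cite{hm} and \cite{covering}.
No such argument is available for $\cA_g$ with $g\leq 5$ or for $\cM_g$
with $g\leq 14$, since these spaces are unirational.

In this paper we decide, for every $g$, whether the least genus is zero.

\begin{theoremi}\label{mainthm1}
A very general point of $\cA_g$ lies on a complete rational curve in
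$\cA_g$ if and only if $g=2$. The same statement holds for $\cJ_g$.
\end{theoremi}

In particular, a very general curve of genus $g\geq 3$ is not a fibre of a
non-isotrivial fibration over $\bP^1$ whose jacobian has potentially good
reduction everywhere. The negative part of Theorem \ref{mainthm1} is a
special case of the following result. Subvarieties are irreducible of
positive dimension, and their birational invariants are those of a
resolution.

\begin{theoremi}\label{mainthm2}
{\em (1)} Every complete subvariety through a very general point of
$\cA_3$ has positive geometric genus.

{\em (2)} Let $X$ be $\cA_g$ or $\cJ_g$ with $g\geq 4$, or $\cM_g$ with
$g\geq 3$. Every complete subvariety of $X$ through a very general point is
of general type. In particular, a complete curve through such a point has
geometric genus at least $2$.
\end{theoremi}

We do not determine the least genus when it is positive. Together with
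\cite{gr}, our results place it between $1$ and $19$ for $\cA_3$, and
between $2$ and $19$ for $\cM_3$.

Although they miss the very general point, complete rational curves move in
large families.

\begin{theoremi}\label{mainthm3}
Let $g\geq 2$ and let $a_1,\ldots,a_{2g+1}\in\bC$ be general. There is a
point $a_{2g+2}\in\bC$, distinct from these, such that the jacobian of
\[
y^2=(x-a_1)\cdots(x-a_{2g+2})
\]
lies on a complete rational curve in $\cJ_g$. Hence the hyperelliptic
jacobians lying on such curves include a family of dimension $2g-2$.
\end{theoremi}

The proof of Theorem \ref{mainthm2} follows the method of Freitag, Tai and
Harris--Mumford for producing pluricanonical forms. A complete subvariety
does not meet the boundary, so cusp forms are not needed, and the only
conditions come from automorphisms of age less than $1$. On an abelian
variety such an automorphism satisfies $(T-1)(T^2-T+1)=0$ up to sign. The
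two factors are coprime over $\bZ$, so the abelian variety has the elliptic
curve with $j=0$ as a polarized factor. There the theta series of the
lattice $E_8$ supplies the required vanishing.

In Section 1 we give the criterion for restricting pluricanonical forms to
complete subvarieties. Section 2 describes the automorphisms of small age.
Theorems \ref{mainthm1} and \ref{mainthm2} are proved in Section 3, and
Theorem \ref{mainthm3} in Section 4.

\section{Pluricanonical forms and complete subvarieties}

\subsection{The set up}

Let $X$ be the quasi-projective coarse space of a smooth irreducible
Deligne--Mumford stack of dimension $n$. Each $x\in X$ has an analytic
neighbourhood $V/G$, where $V$ is a ball around $0\in\bC^n$ and
$G\subset GL_n(\bC)$ is finite. We call this a {\it chart at $x$}. The
points with $G=1$ form a dense Zariski open subset $X^0$.

For $\gamma\in G$ choose linear coordinates $z_1,\ldots,z_n$ in which
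$\gamma$ is diagonal, with entries $e^{2\pi i\alpha_j}$ and
$0\leq\alpha_j<1$. Put
\[
\age(\gamma)=\alpha_1+\cdots+\alpha_n .
\]
Give $z_j$ the weight $\alpha_j$. For a holomorphic function $F$ on $V$,
let $v_\gamma(F)$ be the least weight of a monomial in its Taylor series.

\begin{definition}
A holomorphic $m$-canonical form on $X^0$ is {\em admissible} if, in a
chart at each point of $X$, it equals
$F\cdot(dz_1\wedge\cdots\wedge dz_n)^m$ with $F$ holomorphic on $V$ and
\begin{equation}\label{eqadm}
v_\gamma(F)\geq m\,(1-\age(\gamma))\qquad
\mbox{for all }\gamma\in G,\ \gamma\neq 1.
\end{equation}
\end{definition}

Condition \eqref{eqadm} is empty when $\age(\gamma)\geq 1$. The following
is a form of the Reid--Tai criterion \cite{tai}, \cite{hm}. We include the
proof because $G$ may contain reflections.

\begin{lemma}\label{lemrt}
Let $W$ be a smooth variety of dimension $n$ and $\varphi:W\ra X$ a
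dominant morphism. The pull-back of an admissible form $\eta$ extends
holomorphically to $W$.
\end{lemma}

\begin{proof}
By Hartogs' theorem it suffices to extend $\varphi^*\eta$ across a general
point $w$ of each divisorial component of
$W\setminus\varphi^{-1}(X^0)$. Choose a chart $V/G$ at $\varphi(w)$ and a
small polydisc around $w$ with coordinates $t,w_2,\ldots,w_n$, on which
$\varphi^{-1}(X^0)$ is given by $t\neq 0$.

Over $t\neq 0$ the map $\varphi$ lifts to a bounded multivalued map to $V$,
with some monodromy $\gamma\in G$. In coordinates diagonalizing $\gamma$
the lift is $z_j=t^{\alpha_j}h_j$. The functions $h_j$ are single-valued
and $O(|t|^{-\alpha_j})$, hence holomorphic. If $\gamma=1$ the lift is
holomorphic and we are done. Otherwise the coefficient of
$dz_1\wedge\cdots\wedge dz_n$ is $O(|t|^{\age(\gamma)-1})$, and
$F(z)=O(|t|^{v_\gamma(F)})$. By \eqref{eqadm} the form $\varphi^*\eta$ is
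bounded near $w$, so it extends.
\end{proof}

\subsection{Restriction to a complete subvariety}

The usual adjunction argument for covering families gives the following.

\begin{proposition}\label{proprestr}
Let $Y$ be a complete subvariety through a very general point of $X$.

{\em (1)} If there is a nonzero admissible $1$-canonical form, then
$p_g(Y)>0$.

{\em (2)} If there are admissible $m$-canonical forms
$\eta_0,\ldots,\eta_r$ whose ratios embed a dense Zariski open subset of
$X$, then $Y$ is of general type.
\end{proposition}

\begin{proof}
Use the Hilbert scheme of a projective compactification of $X$, resolution
of singularities and noetherian induction. We obtain countably many smooth
projective families $\cY\ra T$ over smooth varieties, with morphisms
$\varphi:\cY\ra X$, such that every complete subvariety is the birational
image of some fibre $\cY_t$. A very general point of $X$ is a regular value
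of all these morphisms. It also lies in the open set where the given forms
do not vanish and, in case (2), where their ratios define an embedding.

Let $Y=\varphi(\cY_t)$ contain such a point. At a general point
$y\in\cY_t$ the map $\varphi$ is a submersion and its restriction to
$\cY_t$ is an immersion. Choose a smooth locally closed subvariety
$T'\subset T$ through $t$, of dimension $n-\dim Y$, with general tangent
space at $t$. Then $W=\cY\times_TT'$ is smooth of dimension $n$, and
$\varphi|_W$ is \'etale at $y$.

By Lemma \ref{lemrt} admissible forms pull back to holomorphic forms on
$W$. Since $K_W|_{\cY_t}\cong K_{\cY_t}$, these restrict to pluricanonical
forms on $\cY_t$. The restrictions are nonzero at $y$, and their ratios are
the pull-backs of the original ratios. Both assertions follow.
\end{proof}

\section{Automorphisms of age less than one}

\subsection{Abelian varieties}

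At a point $(A,\Theta)$ of $\cA_g$ the group of the chart is
$\Aut(A,\Theta)/\pm1$, acting on $\Sym^2T_0A$. If $\gamma$ has eigenvalues
$e^{2\pi it_1},\ldots,e^{2\pi it_g}$ on $T_0A$, then
\begin{equation}\label{eqage}
\age(\gamma)=\sum_{i\leq j}\{t_i+t_j\},
\end{equation}
where $\{\ \}$ denotes the fractional part. Tai \cite[\S 4]{tai} proved
that this is at least $1$ whenever $g\geq5$ and $\gamma\neq\pm1$. We carry
out his computation in the two remaining dimensions that we need.

\begin{lemma}\label{lemage}
Let $g=3$ or $4$, and let $\gamma\neq\pm1$ have age less than $1$. Up to
replacing $\gamma$ by $-\gamma$ and reordering,
\[
(t_1,\ldots,t_g)=(\tfrac16,0,\ldots,0),\qquad
\age(\gamma)=\frac{g+1}{6}.
\]
\end{lemma}

\begin{proof}
The numbers $e^{\pm2\pi it_j}$ are the eigenvalues of an integral matrix.
Suppose one of them has order $d$ with $r=\phi(d)/2\geq2$. We may assume
that $t_1,\ldots,t_r$ represent the $r$ conjugate pairs of primitive $d$-th
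roots of unity. Put $d'=d$ for $d$ odd and $d'=d/2$ for $d$ even.

For $i,j\leq r$ the number $\{t_i+t_j\}$ is a nonzero multiple of $1/d'$,
and for fixed $i$ these numbers are distinct. Therefore
\[
\age(\gamma)\geq\frac1{d'}\sum_{i=1}^r(1+2+\cdots+i)
=\frac1{d'}\binom{r+2}{3}.
\]
This is at least $1$ for $r=4$, where $d'\leq15$, for $r=3$, where
$d'\leq9$, and for $d=8$. The case $d=10$ reduces to $d=5$ by a change of
sign. For $d=5$ the four choices of $(t_1,t_2)$ give
\[
\{2t_1\}+\{2t_2\}+\{t_1+t_2\}=\tfrac65,\ \tfrac75,\ \tfrac85,\ \tfrac95,
\]
and for $d=12$ they give $1,\frac32,\frac32,2$. So all eigenvalues have
order $1,2,3,4$ or $6$.

A non-real eigenvalue now has $\{2t_j\}\in\{\frac13,\frac12,\frac23\}$.
Suppose the first two eigenvalues are non-real, and put
$\sigma=\{2t_1\}+\{2t_2\}$. Then $\frac23\leq\sigma<1$, and
$\{t_1+t_2\}$ is $\frac\sigma2$ or $\frac{\sigma+1}2$. The age is at least
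$\frac32\sigma\geq1$, a contradiction.

Let $p$ be the multiplicity of the eigenvalue $-1$. If all eigenvalues are
real, the age is $p(g-p)/2\geq1$. So exactly one is non-real, and after a
change of sign $t_1\in\{\frac16,\frac14,\frac13\}$. Then \eqref{eqage}
equals $(g+1)t_1+p/2$, which forces $t_1=\frac16$ and $p=0$.
\end{proof}

Let $\vartheta$ be the theta series of the lattice $E_8$ on the Siegel
space $\bH_g$. It is a nonzero modular form of weight $4$ for
$Sp_{2g}(\bZ)$, and
\begin{equation}\label{eqmult}
\vartheta(\diag(\tau_1,\tau'))=E_4(\tau_1)\,\vartheta(\tau'),
\qquad \tau_1\in\bH_1,\ \tau'\in\bH_{g-1},
\end{equation}
where $E_4$ is the Eisenstein series (see \cite{freitag}).

\begin{lemma}\label{lemsplit}
Let $\gamma$ be as in Lemma \ref{lemage}. Then $(A,\Theta)$ is the
polarized product of the elliptic curve with $j=0$ and an abelian variety
of dimension $g-1$. Moreover $v_\gamma(\vartheta)\geq\frac13$.
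\end{lemma}

\begin{proof}
We have $(\gamma-1)(\gamma^2-\gamma+1)=0$. The endomorphism
$\gamma-\gamma^2$ acts as $1$ on the first eigenline and as $0$ on the
others, so it is an idempotent. Hence $A=E\times A'$, where $\gamma$ has
order $6$ on the elliptic curve $E$ and is trivial on $A'$. The factors are
orthogonal because $\gamma$ preserves the polarization.

We may therefore centre the chart at a point $\diag(\rho,\tau')$ with
$\rho=e^{2\pi i/3}$. The fixed locus of $\gamma$ is
$Z=\{\rho\}\times\bH_{g-1}$. Normal to $Z$ there is one coordinate of
weight $\frac13$, and there are $g-1$ coordinates of weight $\frac16$.

Since $E_4(\rho)=0$, equation \eqref{eqmult} shows that $\vartheta$
vanishes on $Z$. So $\vartheta$ has no monomial of weight $0$. The element
$\gamma^3=(-1_E,1_{A'})$ has automorphy factor $\pm1$, so it leaves the
function $\vartheta$ invariant. It changes the sign of exactly the
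coordinates of weight $\frac16$. So $\vartheta$ has no monomial of weight
$\frac16$ either.
\end{proof}

\subsection{Curves of compact type}

Let $g\geq4$ and let $\cM_g^{ct}$ be the coarse moduli space of stable
curves of compact type. A chart at $C$ is the universal deformation space
of $C$ with the action of $\Aut(C)$. We use \cite[Theorem 2]{hm}: a
nontrivial automorphism of age less than $1$ is the identity outside one
elliptic tail of $C$.

\begin{lemma}\label{lemtail}
If $F$ vanishes to order at least $3m$ along each branch of the locus of
singular curves in the chart, then $F$ satisfies \eqref{eqadm}.
\end{lemma}

\begin{proof}
Let $\gamma\neq1$ be the identity outside an elliptic tail $E$, and let it
act on the tangent line of $E$ at the node by $e^{2\pi i\alpha}$, with
$0<\alpha<1$. Its order is $2,3,4$ or $6$, so $\alpha\geq\frac16$. The
parameter smoothing the node has weight $\alpha$, whence
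$v_\gamma(F)\geq3m\alpha$. This suffices if $\alpha\geq\frac13$.

If $\alpha<\frac13$, the parameter deforming $E$ has weight $2\alpha$. Then
$1-\age(\gamma)\leq1-3\alpha\leq3\alpha$, as required.
\end{proof}

\section{Proofs of the main theorems}

We use two classical facts, for which see \cite{freitag}. Modular forms of
a sufficiently divisible weight embed $\cA_g$ in projective space. If $f$
has weight $m(g+1)$, then
\[
\eta_f=f\cdot\Big(\bigwedge_{i\leq j}d\tau_{ij}\Big)^m
\]
is invariant under $Sp_{2g}(\bZ)$. In a chart, the function $F$ attached to
$\eta_f$ is $f$ times a unit.

\subsection{Proof of Theorem \ref{mainthm2} for $\cA_g$}

Suppose $g=3$. Then $\eta_\vartheta$ is a $1$-canonical form. By Lemmas
\ref{lemage} and \ref{lemsplit}, every $\gamma\neq\pm1$ of age less than
$1$ satisfies
\[
v_\gamma(\vartheta)\geq\tfrac13=1-\age(\gamma).
\]
So $\eta_\vartheta$ is admissible, and Proposition \ref{proprestr} (1)
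gives part (1) of the theorem.

Suppose $g=4$. Take $m=2k$ and $f=\vartheta^kh$, where $h$ is any modular
form of weight $6k$. Then $f$ has weight $5m$, and for the same $\gamma$ we
have
\[
v_\gamma(f)\geq\frac k3=\frac m6=m\,(1-\age(\gamma)).
\]
All these forms $\eta_f$ are admissible. Their ratios are the ratios of the
forms $h$, which embed a dense open subset of $\cA_4$ for suitable $k$. So
Proposition \ref{proprestr} (2) applies.

For $g\geq5$ all ages are at least $1$. Every $\eta_f$ is admissible, and
we conclude in the same way.

\subsection{Proof of Theorem \ref{mainthm2} for $\cM_3$}

Let $X\subset\cA_3$ be the complement of the locus of products. By Lemmas
\ref{lemage} and \ref{lemsplit}, all ages at points of $X$ are at least
$1$. So every form $\eta_f$ with $f$ of weight $4m$ is admissible on $X$,
and Proposition \ref{proprestr} (2) applies to $X$. The Torelli map
$\cM_3\ra X$ is a bijective morphism. It therefore maps a complete
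subvariety birationally onto a complete subvariety, which proves the
assertion.

\subsection{Proof of Theorem \ref{mainthm2} for $\cJ_g$ and $\cM_g$,
$g\geq4$}

The Torelli map $\cM_g^{ct}\ra\cJ_g$ is proper and birational, and $\cM_g$
is open in $\cM_g^{ct}$. So it suffices to treat $X=\cM_g^{ct}$. The
canonical class of the corresponding stack is
$13\lambda-2\sum_{i\geq1}\delta_i$ \cite{hm}.

Let $\chi$ be the product of the even theta constants. It is a modular form
of weight $w=2^{g-2}(2^g+1)$ \cite{igusa67}. It is not identically zero on
$\cM_g$, since a general curve has no vanishing theta constant. An even
characteristic which is the sum of odd characteristics of genus $i$ and
$g-i$ has a theta constant vanishing on $\bH_i\times\bH_{g-i}$. There are
$2^{g-2}(2^i-1)(2^{g-i}-1)$ of these. Hence $\chi$ vanishes along each
$\delta_i$ to order at least
\[
b=2^{g-2}(2^{g-1}-1).
\]
Since $g\geq4$, we have
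\[
13b-5w=2^{g-2}\,(3\cdot2^{g-1}-18)>0.
\]

Put $m=bk$ and let $h$ be a modular form of weight $k(13b-5w)$. Then
$\chi^{5k}h$ is a section of $\lambda^{13m}$ vanishing to order at least
$5m$ along each $\delta_i$. It is thus an $m$-canonical form on the stack
vanishing to order at least $3m$ along each $\delta_i$. By Lemma
\ref{lemtail} it is admissible. For suitable $k$ the ratios of these forms
embed a dense open subset of $\cM_g$, so Proposition \ref{proprestr} (2)
completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{mainthm1}}

We have $\cJ_g=\cA_g$ for $g\leq3$. For $g\geq3$ the assertion follows from
Theorem \ref{mainthm2}.

Let $g=2$. By Igusa \cite{igusa62}, the ring of modular forms of even
weight is a polynomial ring on generators of weights $4,6,10,12$. The
Satake compactification is therefore $\bP(4,6,10,12)$, and its boundary isthe locus where the two cuspidal generators, of weights $10$ and $12$,
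vanish. Under the finite map
\[
\bP^3\ra\bP(4,6,10,12),\qquad
(x_0:x_1:x_2:x_3)\mapsto(x_0^4:x_1^6:x_2^{10}:x_3^{12}),
\]
the preimage of the boundary is the line $x_2=x_3=0$. Every point off this
line lies on a line disjoint from it. So every point of $\cA_2$ lies on a
complete rational curve. \hfill$\Box$

\section{Complete rational curves of hyperelliptic jacobians}

The rational curve of \cite{gr} comes from a polynomial whose derivative is
a square. We replace that polynomial by a rational function, and locate its
poles by means of a skew-symmetric matrix. This matrix is familiar from the
study of minimal surfaces with planar ends \cite{ks}. Throughout this
section $n=2g+2\geq6$.

\subsection{Pencils with odd ramification}

\begin{lemma}\label{lempencil}
Let $f:\bP^1\ra\bP^1$ have degree $n$ and only odd ramification indices.
For a regular value $t$, let $C_t$ be the double cover of $\bP^1$ branched
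over $f^{-1}(t)$. Then $t\mapsto JC_t$ extends to a non-constant morphism
$\bP^1\ra\cJ_g$.
\end{lemma}

\begin{proof}
Let $t_0$ be a critical value. Near a point of multiplicity $e>1$ in its
fibre there is a coordinate $u$ in which $f^{-1}(t)$ is given by
$u^e=t-t_0$. After a base change, the limit of the $n$-pointed line
acquires at this point one rational tail carrying $e$ distinct marked
points.

Since $e$ is odd, the limit of the double covers is ramified over each
node. It is therefore a tree of smooth curves, with a tail of genus
$(e-1)/2$ for each such point. Its jacobian is an abelian variety, so the
map extends across $t_0$.

By the Riemann--Hurwitz formula, $\sum(e-1)=2n-2$, which is not divisible
by $n-2$. So some ramification index satisfies $3\leq e\leq n-3$. The
corresponding tail has genus between $1$ and $g-1$, and the limiting
jacobian is a polarized product. A smooth curve has an indecomposable
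jacobian, so the morphism is not constant.
\end{proof}

For distinct points $a_1,\ldots,a_k\in\bC$, let $S_k$ be the skew-symmetric
matrix with off-diagonal entries $1/(a_i-a_j)$. For $c\in\bC^k$ put
\[
s_c(x)=\sum_{i=1}^k\frac{c_i}{x-a_i}.
\]
Comparing principal parts gives
\begin{equation}\label{eqsquare}
s_c(x)^2=\sum_{i=1}^k\frac{c_i^2}{(x-a_i)^2}
+\sum_{i=1}^k\frac{2c_i\,(S_kc)_i}{x-a_i}.
\end{equation}

\begin{lemma}\label{lemkernel}
For general $a_1,\ldots,a_{n-1}$ there is a further point $a_n\in\bC$ such
that $\ker S_n$ contains a vector with no zero coordinate.
\end{lemma}

\begin{proof}
For even $k$ the pfaffian of $S_k$ is not identically zero. This follows by
induction, because its residue along $a_{k-1}=a_k$ is, up to sign, the
pfaffian of $S_{k-2}$. Hence for general points the kernel of $S_{n-1}$ is
a line. It is spanned by the vector $c^0$ of signed principal pfaffians of
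size $n-2$, all of which are nonzero.

We claim that $s_{c^0}$ has a zero in $\bC$. Otherwise it is a constant
multiple of $1/P$, where $P=\prod_{i<n}(x-a_i)$. By \eqref{eqsquare} the
residues $-P''(a_i)/P'(a_i)^3$ of $1/P^2$ then all vanish. This is
impossible, as $P''$ has degree $n-3$.

Let $a_n$ be such a zero. It differs from $a_1,\ldots,a_{n-1}$, which are
poles of $s_{c^0}$. Then $(c^0,0)\in\ker S_n$. The kernel of $S_n$ has even
dimension, and its vectors with last coordinate zero are multiples of
$(c^0,0)$. So no coordinate vanishes identically on $\ker S_n$, and a
general vector of the kernel has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm3}}

Choose $a_n$ and $c\in\ker S_n$ as in Lemma \ref{lemkernel}, and put
\[
f(x)=\sum_{i=1}^n\frac{c_i^2}{x-a_i}.
\]
This function has degree $n$, and $f^{-1}(\infty)=\{a_1,\ldots,a_n\}$. By
\eqref{eqsquare} we have $df=-s_c^2\,dx$. This form has even order at every
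point of $\bP^1$, including $x=\infty$, so all ramification indices of $f$
are odd. Lemma \ref{lempencil} gives a complete rational curve in $\cJ_g$
through $JC_\infty$.

Finally, $2g+1$ general points of $\bP^1$ depend on $2g-2$ moduli, and a
hyperelliptic jacobian determines its branch points up to projective
equivalence. This proves the last assertion. \hfill$\Box$

\subsection{A remark for $g=3$}

By Theorems \ref{mainthm1} and \ref{mainthm3}, the largest dimension of a
subvariety of $\cA_3$ covered by complete rational curves is $4$ or $5$. We
do not know which of the two values occurs. Nor do we know whether $\cA_3$
is covered by complete curves of geometric genus $1$.

\end{document}
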